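\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}
\def\PP{\mathbb P}

\begin{document}
\title[G.C.D. of integral points: a short proof]{A short proof of the G.C.D. bound for integral points of numerically equivalent divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yasufuku proved that, on a Cohen--Macaulay projective variety of dimension $n$, a suitable closed subscheme of codimension at least $2$ has small height at points integral with respect to $n+1$ numerically proportional ample divisors in general position. We derive this theorem from a single application of the classical subspace theorem, together with Gaussian elimination and two dimension counts. The proof does not use the Ru--Vojta inequality, Vojta's theorem on semiabelian varieties, or the known case of $\mathbb G_m^n$, and it does not need the Cohen--Macaulay hypothesis.
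\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification.} 11J87, 11J97, 14G05.}
\maketitle

\section{Introduction and Statements}

Bugeaud, Corvaja and Zannier \cite{BCZ} deduced from Schmidt's subspace theorem that $\log\gcd(a^m-1,b^m-1)=o(m)$ for multiplicatively independent integers $a,b\ge2$. This was extended to pairs of polynomials in two $S$-units by Corvaja and Zannier \cite{CZ}, and to any number of $S$-units by Levin \cite{LevinGCD}. Following Silverman \cite{Sil05}, one may regard the logarithm of a greatest common divisor as the height $h_Y$ attached to a closed subscheme $Y$ (see Section \ref{background}). Levin's result then takes the following form.

\begin{theorem}[{\cite[Theorem 1.16]{LevinGCD}}]\label{torus}
Let $Y\subset\PP^n$ be a closed subscheme over a number field, of codimension at least $2$ and passing through none of the $n+1$ coordinate points. Given a finitely generated group $G\subset\mathbb G_m^n(\overline{\mathbb Q})$ and $\epsilon>0$, one has $h_Y(P)\le\epsilon h(P)+O(1)$ for all $P\in G$ outside finitely many translates of proper algebraic subgroups.
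\end{theorem}

Wang and Yasufuku \cite{WY} replaced $\PP^n$ and its coordinate hyperplanes by a Cohen--Macaulay variety with $n+1$ numerically proportional divisors. Our purpose is to give a short proof of their main result \cite[Theorem 1.3]{WY}. We state it without the Cohen--Macaulay hypothesis, and write $\equiv$ for numerical equivalence.

\begin{theorem}\label{main}
Let $k$ be a number field, $S$ a finite set of places of $k$, and $V$ an $n$-dimensional projective variety over $k$ with an ample Cartier divisor $A$. Let $D_1,\dots,D_{n+1}$ be effective Cartier divisors on $V$, defined over $k$ and in general position, with $D_i\equiv d_iA$ for some positive integers $d_i$. Let $Y\subset V$ be a closed subscheme of codimension at least $2$ which is disjoint from
\begin{equation}\label{corners}
\bigcup_{i=1}^{n+1}\ \bigcap_{j\ne i}\supp D_j .
\end{equation}
Then for each $\epsilon>0$ there is a proper Zariski closed subset $Z\subset V$ with the following property: if $R\subset V(k)$ is any set of $(\sum_{i=1}^{n+1}D_i,S)$-integral points, then
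\[
h_Y(P)\le\epsilon h_A(P)+O(1)\qquad\text{for all }P\in R\setminus Z .
\]
\end{theorem}

We know of two earlier proofs. Wang and Yasufuku apply the general theorem of Ru and Vojta \cite{RV} on a blowup of $V$. To do so they show that the blowup is Cohen--Macaulay and that the pulled-back divisors intersect properly, and they estimate the Ru--Vojta constants by an intersection-theoretic computation. A second argument, for the proximity function, uses Levin's extension \cite[Theorem 3.2]{LevinDuke} of the theorem of Evertse and Ferretti \cite{EF}. Huang and Levin \cite{HL} instead use Vojta's theorem on integral points on subvarieties of semiabelian varieties \cite{Vojta} to reduce to linearly equivalent divisors. They then map to $\mathbb G_m^n$ and invoke the G.C.D. theorem of \cite{LevinGCD}. Their argument already removes the Cohen--Macaulay hypothesis. It also allows divisors that are neither ample nor in general position, which we do not consider.

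The proof below uses none of these results, nor Theorem \ref{torus}. Its only input from Diophantine approximation is the subspace theorem for linear forms, on which both earlier proofs also ultimately depend. This is applied once, with its parameter $\epsilon$ equal to $1$, and it bounds the proximity and counting functions of $Y$ at the same time. For the counting function $N_{Y,S}$ alone, the same proof gives the following, which was obtained in \cite{WY} for $\dim Y=0$ and in \cite{HL} in general.

\begin{theorem}\label{counting}
In Theorem \ref{main}, the assumption that $Y$ is disjoint from \eqref{corners} may be dropped if $h_Y$ is replaced by $N_{Y,S}$.
\end{theorem}

Let us outline the argument when $V=\PP^n$, the $D_i$ are the coordinate hyperplanes, and $Y=\{f=g=0\}$. Let $H$ be the number of monomials of degree $m$. At a point $P$ with $S$-unit coordinates, the subspace theorem for these monomials is essentially an equality, both sides being close to $Hm\,h(P)$. We apply it instead to the space $W$ of forms of degree $m$ in the ideal $(f^r,g^r)$, where $r=m/\ell$. Since $Y$ has codimension $2$, the codimension of $W$ is $O(H/\ell^2)$. Gaussian elimination therefore moves all but $O(H/\ell^2)$ of the monomials into $W$ without essentially increasing their size, and we lose only $O(Hm\,h(P)/\ell^2)$. On the other hand, the values at $P$ of the forms in $W$ have the $r$-th power of $\gcd(f(P),g(P))$ as a common factor, and removing it gains about $Hm\,N_{Y,S}(P)/\ell$. Hence $N_{Y,S}(P)=O(h(P)/\ell)$. On a general $V$, the monomials are replaced by monomials in the coordinates of a finite map $V\to\PP^n$, multiplied by a basis of the function field extension.

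Several of these ideas come from earlier work. Applying the subspace theorem to a graded piece of the ideal $(f,g)$, in a basis adapted to the sizes of the monomials, is the method of Levin \cite{LevinGCD}, which builds on \cite{CZ} and was refined by Xiao \cite{Xiao}. Proposition \ref{subspaceW} is an abstract form of that method (compare also \cite[Theorem 2.10]{RV}). From \cite{WY} we take the balance of a gain $1/\ell$ against a loss $1/\ell^2$, and the use of auxiliary divisors through $Y$. Passing from numerical to linear equivalence by adding small ample divisors is a device of \cite{LevinDuke}. Estimates of the kind given in Lemma \ref{monomials} are obtained from Chow weights in \cite{EF}, where a finite map is also used, and from filtrations in \cite{RV}. Our contribution is to combine these ideas on $V$ itself, where two crude dimension counts suffice.

Section \ref{background} fixes notation. In Section \ref{deduction} we state an inequality for all rational points (Theorem \ref{key}) and deduce Theorems \ref{main} and \ref{counting} from it. The inequality is proved in Section \ref{keyproof}.

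\section{Notation and Background Material}\label{background}

Varieties are geometrically integral, and all divisors, subschemes and sections are defined over the number field $k$. Effective divisors on a variety of dimension $n$ are \emph{in general position} if any $j$ of them meet in dimension at most $n-j$. In particular, no $n+1$ of them have a common point.

\subsection{Heights and integral points}
Let $M_k$ be the set of places of $k$, with absolute values normalized to satisfy the product formula. As usual in the definition of integral points, the finite set $S\subset M_k$ is understood to contain the archimedean places. For a nonzero vector $\mathbf z$ over $k$, put $\|\mathbf z\|_v=\max_j|z_j|_v$ and $h(\mathbf z)=\sum_v\log\|\mathbf z\|_v\ge0$. An \emph{$M_k$-constant} is a family of real numbers $(\gamma_v)_{v\in M_k}$, almost all zero.

A proper closed subscheme $Y$ of a projective variety $V$ has Weil functions $\lambda_{Y,v}$ on $V(k)\setminus\supp Y$. They are determined up to an $M_k$-constant, and we choose them nonnegative. Up to $M_k$-constants they satisfy
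\[
\lambda_{\emptyset,v}=0,\qquad
\lambda_{Y\cap Y',v}=\min\{\lambda_{Y,v},\lambda_{Y',v}\},\qquad
\lambda_{D+D',v}=\lambda_{D,v}+\lambda_{D',v},
\]
where $D,D'$ are effective Cartier divisors; see \cite[Section 2]{Sil87}. In particular, $\lambda_{Y,v}\le\lambda_{Y',v}$ up to an $M_k$-constant if $Y\subset Y'$. We set
\[
m_{Y,S}=\sum_{v\in S}\lambda_{Y,v},\qquad N_{Y,S}=\sum_{v\notin S}\lambda_{Y,v},\qquad h_Y=m_{Y,S}+N_{Y,S}.
\]
For a divisor $D$ this gives the usual height $h_D$, which is additive in $D$ up to $O(1)$ and is bounded below if $D$ is ample. A set $R\subset V(k)\setminus\supp D$ is \emph{$(D,S)$-integral} if the $\lambda_{D,v}$ with $v\notin S$ are bounded on $R$ by an $M_k$-constant. Thus $N_{D,S}=O(1)$ on $R$. A term $O(1)$ may depend on everything except the point $P$.

Suppose now that $V\subset\PP^N$. We write $\Gamma=\bigoplus_{m\ge0}\Gamma_m$ for the homogeneous coordinate ring of $V$, and $H(m)=\dim\Gamma_m$. For $0\ne s\in\Gamma_m$ and $P=[\mathbf z]\in V(k)$ with $s(\mathbf z)\ne0$, put
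\[
\lambda_{s,v}(P)=\log\frac{\|\mathbf z\|_v^m}{|s(\mathbf z)|_v}.
\]
This agrees with $\lambda_{\dv(s),v}$ up to an $M_k$-constant, so it is bounded below by an $M_k$-constant. The product formula gives $\sum_v\lambda_{s,v}(P)=mh(P)$. Hence for each $v$,
\begin{equation}\label{liouville}
\lambda_{s,v}(P)\le mh(P)+O(1).
\end{equation}

\subsection{Basic facts}
We use the following standard facts. In the last two, $V\subset\PP^N$ has dimension $n$ and $A$ is a hyperplane section.
\begin{enumerate}
\item[(F1)] Ampleness depends only on the numerical class of a divisor \cite[Corollary 1.2.24]{Laz}. A closed subset of $V$ disjoint from an effective ample divisor is finite.
\item[(F2)] Given a $k$-space of sections of a line sheaf and finitely many scheme-theoretic points outside its base locus, some section in the space vanishes at none of these points. Indeed, a $k$-vector space is not a finite union of proper subspaces.
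\item[(F3)] We have $\Gamma_m=H^0(V,\mathcal O(mA))$ for large $m$, and $H(m)\sim A^nm^n/n!$. If the zero set in $V$ of a homogeneous ideal $\mathfrak a\subset\Gamma$ has dimension at most $j$, where $j\ge 0$, then $\dim(\Gamma/\mathfrak a)_m=O(m^j)$ as $m\to\infty$. See \cite[I.7 and Exercise II.5.9]{Har}.
\item[(F4)] Elements $x_0,\dots,x_n\in\Gamma_e$, $e\ge1$, with no common zero on $V$ define a morphism $\phi:V\to\PP^n$ with $\phi^*\mathcal O(1)=\mathcal O(eA)$. It is therefore finite and surjective, of degree $e^nA^n$.
\end{enumerate}

\section{Proof of Theorem \ref{main} and Theorem \ref{counting}}\label{deduction}

Both theorems follow from the next inequality, which adds a G.C.D. term to the inequality of Evertse--Ferretti and Levin.

\begin{theorem}\label{key}
Let $V\subset\PP^N$ be a projective variety of dimension $n\ge2$ over $k$, with hyperplane section $A$. Let $D_1,\dots,D_q$, $q\ge n+1$, be effective Cartier divisors with $D_i\equiv A$, no $n+1$ of which have a common point. Let $f,g\in\Gamma_1$ be nonzero forms whose common zero set in $V$ has codimension $2$, and let $Y$ be a closed subscheme of $\dv(f)\cap\dv(g)$. Then there is a constant $C$ such that, for every integer $\ell\ge2$,
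\begin{equation}\label{keyineq}
\sum_{i=1}^q m_{D_i,S}(P)+\frac1\ell N_{Y,S}(P)\le\Big(n+1+\frac C{\ell^2}\Big)h(P)+O(1)
\end{equation}
for all $P\in V(k)$ outside a proper Zariski closed subset $Z_\ell\subset V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\ge2$, since otherwise $Y$ is empty. Choose a common multiple $d$ of the $d_i$ such that $dA$ is very ample and $\mathscr I_Y(dA)$ is globally generated, where $\mathscr I_Y$ is the ideal sheaf of $Y$. Replace $A$ by $dA$ and $D_i$ by $(d/d_i)D_i$. This does not change the integral sets and only rescales $\epsilon$. Now $D_i\equiv A$. We embed $V$ by $|A|$, so that $h_A=h+O(1)$.

The set \eqref{corners} is finite and disjoint from $Y$. By (F2), there is a nonzero $f\in H^0(V,\mathscr I_Y(A))\subset\Gamma_1$ vanishing at none of its points. The generic points of $\dv(f)$ have codimension $1$ and so lie outside $Y$. By (F2) again, some $g\in H^0(V,\mathscr I_Y(A))$ vanishes at none of them. Put $D_{n+2}=\dv(f)$. By the choice of $f$, no $n+1$ of $D_1,\dots,D_{n+2}$ have a common point. Thus Theorem \ref{key} applies with $q=n+2$.

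By (F1), the divisor $\ell^2D_i-(\ell^2-1)A\equiv A$ is ample, so its height is bounded below. For $P\in R$ we therefore have
\begin{equation}\label{integral}
\sum_{i=1}^{n+1}m_{D_i,S}(P)=\sum_{i=1}^{n+1}h_{D_i}(P)+O(1)\ge(n+1)\Big(1-\frac1{\ell^2}\Big)h(P)+O(1).
\end{equation}
Since $Y\subset D_{n+2}$, we also have $m_{Y,S}\le m_{D_{n+2},S}+O(1)$. Subtracting \eqref{integral} from \eqref{keyineq} and multiplying by $\ell$, we obtain
\[
h_Y(P)\le\ell\,m_{Y,S}(P)+N_{Y,S}(P)\le\frac{C+n+1}{\ell}\,h(P)+O(1)
\]
for $P\in R\setminus Z_\ell$. Take $\ell\ge(C+n+1)/\epsilon$ and $Z=Z_\ell$, which does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
Argue as above, but let $f$ be any nonzero section of $\mathscr I_Y(A)$, and apply Theorem \ref{key} to $D_1,\dots,D_{n+1}$ only. Then \eqref{keyineq} and \eqref{integral} give $N_{Y,S}\le\frac{C+n+1}{\ell}h+O(1)$ on $R\setminus Z_\ell$.
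\end{proof}

\begin{remark}
Keeping the counting functions in \eqref{integral}, the proof of Theorem \ref{main} gives, with the normalization made there,
\[
h_Y(P)\le\frac{C+n+1}{\ell}\,h_A(P)+\ell\sum_{i=1}^{n+1}N_{D_i,S}(P)+O(1)
\]
for all $P\in V(k)\setminus Z_\ell$. For $\mathbb G_m^n$, a bound of this kind for almost integral points is due to Xiao \cite{Xiao}.
\end{remark}

\section{Proof of Theorem \ref{key}}\label{keyproof}

We keep the notation of Theorem \ref{key}. For fixed $\ell$ only finitely many divisors and nonzero forms are evaluated, and we always include their supports and zeros in the exceptional set.

\subsection{The subspace theorem and a basic proposition}

\begin{theorem}[Schmidt, Schlickewei]\label{schmidt}
Let $\mathcal L$ be a finite set of nonzero linear forms on $k^w$. For all $\mathbf u\in k^w$ outside finitely many proper linear subspaces,
\[
\sum_{v\in S}\max_J\sum_{L\in J}\log\frac{\|\mathbf u\|_v}{|L(\mathbf u)|_v}\le(w+1)h(\mathbf u)+O(1),
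\]
where $J$ runs over the linearly independent subsets of $\mathcal L$.
\end{theorem}

This is \cite[Theorem 7.2.2]{BG} with $\epsilon=1$. In that statement one basis of linear forms is fixed for each $v\in S$. The form above follows because there are finitely many choices of the sets $J$, and completing $J$ to a basis only adds terms that are bounded below.

For a finite set $T\subset\Gamma_m\setminus\{0\}$, put
\[
\Lambda_{T,v}(P)=\max_J\sum_{s\in J}\lambda_{s,v}(P),
\]
where $J$ runs over the linearly independent subsets of $T$, including the empty one. We bound this quantity by working in a subspace $W\subset\Gamma_m$ which need not contain $T$.

\begin{proposition}\label{subspaceW}
Let $W\subset\Gamma_m$ be a nonzero subspace of codimension $c$ with basis $u_1,\dots,u_w$, and put $\mu_v=\min_j\lambda_{u_j,v}$. Let $T\subset\Gamma_m\setminus\{0\}$ be finite. Then for all $P\in V(k)$ outside a proper Zariski closed subset,
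\[
\sum_{v\in S}\Lambda_{T,v}(P)\le(H(m)+1)\Big(mh(P)-\sum_{v\notin S}\mu_v(P)\Big)+c\,|S|\,mh(P)+O(1).
\]
\end{proposition}

\begin{proof}
We first move $T$ into $W$. Let $s_1,\dots,s_p$ be a linearly independent sequence in $T$, and let $U_a$ be the span of $s_1,\dots,s_a$, with $U_0=0$. The dimension of $W\cap U_a$ grows by at most $1$ at each step, and $\dim(W\cap U_p)\ge p-c$. Hence for all but at most $c$ indices $a$ we can choose
\[
s_a'\in(W\cap U_a)\setminus U_{a-1},
\]
and these elements are linearly independent. Fix such a choice for each of the finitely many sequences, and let $T'\subset W$ be the finite set of all the elements chosen.

Given $v\in S$ and $P=[\mathbf z]$, take a subset of $T$ attaining $\Lambda_{T,v}(P)$ and order it so that $|s_1(\mathbf z)|_v\le\dots\le|s_p(\mathbf z)|_v$. Since $s_a'$ is a fixed linear combination of $s_1,\dots,s_a$, the triangle inequality gives $\lambda_{s_a,v}(P)\le\lambda_{s_a',v}(P)+O(1)$. For the remaining indices, at most $c$ in number, we use \eqref{liouville}. Thus
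\begin{equation}\label{elimination}
\Lambda_{T,v}(P)\le\Lambda_{T',v}(P)+c\,mh(P)+O(1).
\end{equation}

Next let $\mathbf u=(u_1(\mathbf z),\dots,u_w(\mathbf z))$, and write each $s\in T'$ as $L_s(u_1,\dots,u_w)$ with $L_s$ a linear form. Since $\mu_v(P)=m\log\|\mathbf z\|_v-\log\|\mathbf u\|_v$, we have
\[
\lambda_{s,v}(P)=\log\frac{\|\mathbf u\|_v}{|L_s(\mathbf u)|_v}+\mu_v(P),\qquad
h(\mathbf u)=mh(P)-\sum_{v\in M_k}\mu_v(P).
\]
Apply Theorem \ref{schmidt} to the forms $L_s$. As the $u_j$ are linearly independent in $\Gamma_m$, each exceptional subspace excludes only a proper closed subset of $V$. An independent subset of $T'$ has at most $w\le H(m)$ elements, $\mu_v$ is bounded below, and $h(\mathbf u)\ge0$. Therefore
\begin{align*}
\sum_{v\in S}\Lambda_{T',v}(P)&\le(H(m)+1)\Big(h(\mathbf u)+\sum_{v\in S}\mu_v(P)\Big)+O(1)\\
&=(H(m)+1)\Big(mh(P)-\sum_{v\notin S}\mu_v(P)\Big)+O(1).
\end{align*}
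Together with \eqref{elimination}, summed over $v\in S$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
We need two dimension counts, which are proved at the end of the section. The first supplies $W$ and the second supplies $T$.

\begin{lemma}\label{codim}
There is a constant $C_0$ such that, for all $1\le r\le m$, the subspace $f^r\Gamma_{m-r}+g^r\Gamma_{m-r}$ has codimension at most $C_0(r/m)^2H(m)$ in $\Gamma_m$.
\end{lemma}

\begin{lemma}\label{monomials}
Let $F_0,\dots,F_n$ be effective Cartier divisors on $V$ with no common point and with $F_i\equiv A$, and let $0<\theta<1$. There is an integer $e\ge1$ such that, for every sufficiently large multiple $m$ of $e$, one can find a linearly independent set $J\subset\Gamma_m$ and an integer $\kappa\ge\theta\, mH(m)/(n+1)$ for which
\[
\sum_{s\in J}\dv(s)-\kappa(F_0+\dots+F_n)
\]
is an effective Cartier divisor.
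\end{lemma}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $\ell\ge2$ and put $\theta=1-\ell^{-2}$. For each $I\subset\{1,\dots,q\}$ with $n+1$ elements, apply Lemma \ref{monomials} to the divisors $D_i$, $i\in I$. Choose one $m$ which is admissible for all $I$, is divisible by $\ell$, and satisfies $H:=H(m)\ge\ell^2$. Let $J_I\subset\Gamma_m$ be the resulting sets, and let $T=\bigcup_IJ_I$.

Given $v\in S$ and $P$, let $I$ index the $n+1$ largest of the numbers $\lambda_{D_i,v}(P)$. The corresponding divisors have no common point, so the smallest of these $n+1$ numbers is $O(1)$. Hence $\lambda_{D_i,v}(P)=O(1)$ for $i\notin I$, and
\begin{equation}\label{lower}
\frac{\theta\, mH}{n+1}\sum_{i=1}^q\lambda_{D_i,v}(P)\le\sum_{s\in J_I}\lambda_{s,v}(P)+O(1)\le\Lambda_{T,v}(P)+O(1).
\end{equation}

Now let $r=m/\ell$ and $W=f^r\Gamma_{m-r}+g^r\Gamma_{m-r}$. By Lemma \ref{codim}, $W$ has codimension $c\le C_0H/\ell^2$. Choose a basis of $W$ in which each element is a multiple of $f^r$ or of $g^r$. Then $\mu_v\ge r\min\{\lambda_{f,v},\lambda_{g,v}\}\ge r\lambda_{Y,v}$ up to $M_k$-constants. So \eqref{lower} and Proposition \ref{subspaceW} give, outside a proper Zariski closed subset,
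\[
\frac{\theta\, mH}{n+1}\sum_{i=1}^qm_{D_i,S}+(H+1)\frac m\ell N_{Y,S}\le\Big(H+1+\frac{C_0|S|H}{\ell^2}\Big)mh+O(1).
\]
Divide by $\theta\, mH/(n+1)$. The coefficient of $N_{Y,S}\ge0$ becomes at least $1/\ell$. Since $H\ge\ell^2$, the coefficient of $h$ becomes at most
\[
(n+1)\,\frac{\ell^2+1+C_0|S|}{\ell^2-1}\le n+1+\frac{2(n+1)(2+C_0|S|)}{\ell^2}.
\]
This is \eqref{keyineq} with $C=2(n+1)(2+C_0|S|)$, which does not depend on $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{codim}]
For $t\ge0$, let $B_t$ be a complement of $f\Gamma_{t-1}+g\Gamma_{t-1}$ in $\Gamma_t$, where $\Gamma_{-1}=0$. Induction on $m$ gives
\[
\Gamma_m=\sum_{i+j\le m}f^ig^jB_{m-i-j}.
\]
The terms with $i\ge r$ or $j\ge r$ lie in $f^r\Gamma_{m-r}+g^r\Gamma_{m-r}$, and at most $r^2$ terms remain. The zero set of $(f,g)$ has dimension $n-2\ge0$. So by (F3) there is a constant $C_0$ with $\dim B_t\le C_0H(m)/m^2$ for all $m\ge1$ and $0\le t\le m$. The lemma follows.
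\end{proof}

\begin{proof}[Proof of Lemma \ref{monomials}]
Fix a rational number $\rho$ with $\theta<\rho<1$. By (F1), the $\mathbb Q$-divisors $A-\rho F_i\equiv(1-\rho)A$ are ample. Choose $e\ge1$ such that $\rho e$ is an integer, each $eA-\rho eF_i$ is very ample, and $\Gamma_e=H^0(V,\mathcal O(eA))$.

For $i=0,\dots,n$ in turn, we replace the $i$-th member of the family $F_0,\dots,F_n$ by a divisor $\rho eF_i+E_i$ with $E_i\in|eA-\rho eF_i|$, in such a way that the family still has no common point. This is possible: at step $i$, the intersection of the other $n$ current members is disjoint from the ample divisor $F_i$, so it is finite by (F1), and by (F2) we can choose $E_i$ to avoid it. We obtain $x_0,\dots,x_n\in\Gamma_e$ with no common zero on $V$ and with $\dv(x_i)=\rho eF_i+E_i$.

By (F4), the map $[x_0:\dots:x_n]$ makes $k(V)$ an extension of $k(\PP^n)$ of degree $d=e^nA^n$. Write a basis of this extension over a common denominator as $b_1/b,\dots,b_d/b$. After multiplying numerators and denominator by a power of a nonzero linear form, we may assume that $b,b_1,\dots,b_d\in\Gamma_{et_0}$ for some $t_0$. For $m=e(t_0+t)$, let
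\[
J=\{\,b_j\,x_0^{\alpha_0}\cdots x_n^{\alpha_n}\ :\ 1\le j\le d,\ \ \alpha_0+\dots+\alpha_n=t\,\}\subset\Gamma_m .
\]
These elements are linearly independent over $k$, because the $b_j/b$ are linearly independent over $k(\PP^n)$ and $x_1/x_0,\dots,x_n/x_0$ are algebraically independent. As $m\to\infty$, their number satisfies
\[
|J|=d\binom{t+n}{n}\sim\frac{A^nm^n}{n!}\sim H(m).
\]
By symmetry, the exponents $\alpha_i$ sum over $J$ to $t|J|/(n+1)$ for each $i$. Hence $\sum_{s\in J}\dv(s)-\kappa(F_0+\dots+F_n)$ is effective for the integer
\[
\kappa=\rho e\cdot\frac{t|J|}{n+1}\sim\rho\,\frac{mH(m)}{n+1}.
\]
Since $\rho>\theta$, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} \textsc{E.~Bombieri and W.~Gubler}, \emph{Heights in Diophantine Geometry}, New Math. Monographs \textbf{4}, Cambridge University Press, Cambridge, 2006.

\bibitem{BCZ} \textsc{Y.~Bugeaud, P.~Corvaja and U.~Zannier}, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

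\bibitem{CZ} \textsc{P.~Corvaja and U.~Zannier}, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem{EF} \textsc{J.-H.~Evertse and R.~G.~Ferretti}, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, in Diophantine Approximation, Dev. Math. \textbf{16}, Springer, Vienna, 2008, 175--198.

\bibitem{Har} \textsc{R.~Hartshorne}, \emph{Algebraic Geometry}, Grad. Texts in Math. \textbf{52}, Springer, New York, 1977.

\bibitem{HL} \textsc{K.~Huang and A.~Levin}, \emph{Greatest common divisors and an unlikely intersection type conjecture} (earlier title: \emph{Greatest common divisors on the complement of numerically parallel divisors}), arXiv:2207.14432.

\bibitem{Laz} \textsc{R.~Lazarsfeld}, \emph{Positivity in Algebraic Geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, Berlin, 2004.

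\bibitem{LevinDuke} \textsc{A.~Levin}, \emph{On the Schmidt subspace theorem for algebraic points}, Duke Math. J. \textbf{163} (2014), 2841--2885.

\bibitem{LevinGCD} \textsc{A.~Levin}, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem{RV} \textsc{M.~Ru and P.~Vojta}, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem{Sil87} \textsc{J.~H.~Silverman}, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.

\bibitem{Sil05} \textsc{J.~H.~Silverman}, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{Vojta} \textsc{P.~Vojta}, \emph{Integral points on subvarieties of semiabelian varieties, I}, Invent. Math. \textbf{126} (1996), 133--181.

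\bibitem{WY} \textsc{J.~T.-Y.~Wang and Y.~Yasufuku}, \emph{Greatest common divisors of integral points of numerically equivalent divisors}, Algebra Number Theory \textbf{15} (2021), 287--305. References are to the version arXiv:1907.09324.

\bibitem{Xiao} \textsc{Z.~Xiao}, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, arXiv:2110.01751.

\end{thebibliography}
\end{document}
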